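\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cc}{\mathfrak c}
\newcommand{\AC}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\SZ}{\mathrm{SZ}}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\su}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sums with Sierpi\'nski--Zygmund functions can separate the Darboux
property from almost continuity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
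A real function is Sierpi\'nski--Zygmund if it is discontinuous on every set
of cardinality $\cc$. It is known that the existence of such a function
which is Darboux, has a connected graph, or is almost continuous is
independent of ZFC. We determine how these three statements are related when
$\cc$ is regular. The last two are equivalent, and they imply that any fewer
than $\cc$ functions can be made almost continuous by adding one
Sierpi\'nski--Zygmund function. The first is strictly weaker. In fact, it is
consistent that any fewer than $\cc$ functions can be made Darboux in this way,
while no Sierpi\'nski--Zygmund function has a connected graph. Thus the theorem
of Ciesielski and Miller, that Darboux and almost continuous functions have the
same additivity, can fail for Sierpi\'nski--Zygmund summands.

We also construct in ZFC an additive function with a connected graph which is
not almost continuous. This answers a question of D.~Banaszewski
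\cite[Question 5.5]{GN}.
\end{abstract}

\section{Preliminaries.}

We make no distinction between a function and its graph. For $K\su\R^2$ we
write $\dom(K)$ for its projection onto the first axis and $K_x$ for its
vertical section at $x$. A continuum $K\su\R^2$ is \emph{wide} if $\dom(K)$ has
more than one point. The letter $\NN$ denotes the Baire space $\omega^\omega$,
and $\cc=|\R|$.

A function $f\colon\R\to\R$ is \emph{almost continuous}, $f\in\AC$, if each
open subset of the plane which contains $f$ also contains a continuous function
from $\R$ to $\R$. It is a \emph{connectivity function}, $f\in\Conn$, if its
graph over every interval is connected or, equivalently, if its whole graph is
connected. It is \emph{Darboux}, $f\in\DD$, if it has the intermediate value
property. We have $\AC\su\Conn\su\DD$. (See Stallings \cite{St}.)

A function between separable metrizable spaces is \emph{Sierpi\'nski--Zygmund},
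briefly SZ, if none of its restrictions of cardinality $\cc$ is continuous
\cite{SZ}. The symbol $\SZ$ also denotes the class of such functions from $\R$
to $\R$. Fix a list $\langle g_\xi\colon\xi<\cc\rangle$ of all continuous real
functions defined on $G_\delta$ subsets of $\R$. Every continuous partial
function is contained in some $g_\xi$. So a partial function $g$ is SZ if and
only if $|g\cap g_\xi|<\cc$ for all $\xi$. A function which is a union of fewer
than $\cf(\cc)$ SZ functions is SZ. In particular, partial SZ functions extend
to total ones.

Following P{\l}otka \cite{Pl}, for $\mathcal F_1,\mathcal F_2\su\R^\R$ put
\[
\Add(\mathcal F_1,\mathcal F_2)=\min\{|F|\colon F\su\R^\R\ \&\
\forall g\in\mathcal F_1\ \exists f\in F\ \ f+g\notin\mathcal F_2\}.
\]
Ciesielski and Miller \cite{CM} proved in ZFC that
$\Add(\R^\R,\AC)=\Add(\R^\R,\DD)$. The classes $\AC$ and $\DD$ also behave
alike in the known results on SZ functions, which are surveyed in \cite{CS}.
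Balcerzak, Ciesielski and Natkaniec \cite{BCN} showed that
$\SZ\cap\AC\neq\emptyset$ if $\R$ is not a union of fewer than $\cc$ meager
sets, and that $\SZ\cap\DD=\emptyset$ in the iterated Sacks model. Ciesielski,
Natkaniec and Rodr\'\i guez-Vidanes \cite{CNR} obtained
$\SZ\cap\AC\neq\emptyset$ from an assumption on null sets which holds in the
random model. For sums there is the following result.

\begin{theorem}[P{\l}otka \cite{Pl}]\label{plotka}
Martin's Axiom, and so the Continuum Hypothesis, implies that
$\Add(\SZ,\AC)=\Add(\SZ,\DD)=\cc$.
\end{theorem}

These results leave open whether a Darboux SZ function always yields an almost
continuous one, and whether $\Add(\SZ,\AC)=\Add(\SZ,\DD)$ in ZFC. Our main
theorem gives a negative answer to both questions.

\begin{theorem}\label{main}
It is relatively consistent with ZFC that $\cc=\omega_2$,
$\Add(\SZ,\DD)=\cc$ and $\SZ\cap\Conn=\emptyset$.
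\end{theorem}

In this model $\Add(\SZ,\AC)=\Add(\SZ,\Conn)=1$, although every function is a
sum of an SZ function and a Darboux function. No such gap appears between
$\Conn$ and $\AC$.

\begin{theorem}\label{equiv}
If $\cc$ is regular, then the following are equivalent.
\begin{itemize}
\item[(a)] $\SZ\cap\Conn\neq\emptyset$.
\item[(b)] Some SZ function $\varphi\colon\NN\to\R$ intersects every continuous
function from $\NN$ to $\R$.
\item[(c)] $\Add(\SZ,\AC)\geq\cc$.
\item[(d)] $\SZ\cap\AC\neq\emptyset$.
\end{itemize}
\end{theorem}

The analysis of plane continua behind Theorem \ref{equiv} has one more
application. D.~Banaszewski asked for an additive function in
$\Conn\setminus\AC$. (See \cite[Question 5.5]{GN}.) Ciesielski and
Ros{\l}anowski \cite{CR} constructed one, with an additional property, assuming
that unions of fewer than $\cc$ meager sets are meager. The question itself
needs no such assumption.

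\begin{theorem}\label{additive}
There exists an additive connectivity function $f\colon\R\to\R$ which is not
almost continuous.
\end{theorem}

We close this section with three classical facts of plane topology.
\begin{itemize}
\item[(T1)] A closed subset of a closed rectangle which misses the horizontal
sides and separates them contains a continuum meeting both vertical sides.
\item[(T2)] If $K$ is a continuum and $J\su\dom(K)$ is a closed interval, then
$J=\dom(M)$ for some continuum $M\su K$.
\item[(T3)] A function from $\R$ to $\R$ which meets every wide continuum is a
connectivity function.
\end{itemize}

Section 2 contains the proofs of Theorems \ref{equiv} and \ref{additive}. In
Section 3 we formulate two axioms and deduce Theorem \ref{main} from their
consistency. The consistency is proved in Section 4, the only place where
forcing is used.

\section{Connectivity and almost continuity in ZFC.}

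We begin with a counterpart of (T3). Its proof uses the set of points which can
be reached by continuous functions avoiding a given closed set. For an earlier
use of such sets see Szuca \cite{Sz}.

\begin{lemma}\label{uncountable}
If $f\colon\R\to\R$ meets every wide continuum in an uncountable set, then
$f\in\AC$.
\end{lemma}

\begin{proof}
Suppose that an open $U\supseteq f$ contains no continuous function on $\R$.
Then for some integer $n$, say $n=0$, the points $(n,f(n))$ and $(n+1,f(n+1))$
are not joined by a continuous function lying in $U$. Let $W$ be the set of
points of the half-plane $x>0$ to which $(0,f(0))$ is joined by such a function.

Let $Q\su U$ be an open rectangle in this half-plane. A function which reaches
a point of $Q$ is in $Q$ slightly earlier. From there it can be continued by a
segment to any point of $Q$ further to the right. So
\begin{equation}\label{box}
W\cap Q=\{(x,y)\in Q\colon x>d_Q\}\quad\mbox{for some }d_Q\in\R.
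\end{equation}
Hence $W$ is open. Also, each boundary point of $W$ which lies in $U$ and has
$x>0$ is on one of the lines $x=d_Q$ with $Q$ rational. Thus $f$ meets the
boundary of $W$ in a countable set, and it suffices to find a wide continuum in
this boundary.

By (T1) there is one if some vertical line meets both $W$ and the complement of
its closure. Suppose there is no such line. We have $\dom(W)=(0,c)$ with
$0<c\leq\infty$, and $W$ is dense in $(0,c)\times\R$. By (\ref{box}), $W$
contains every $(x,y)\in U$ with $0<x\leq c$. As $f\su U$, this gives
$c=\infty$ and $(1,f(1))\in W$, a contradiction.
\end{proof}

\begin{lemma}\label{dichotomy}
For every wide continuum $K$ there is a non-degenerate closed interval $I$ such
that one of the following holds.
\begin{itemize}
\item[(i)] $|K_x|=\cc$ for all $x$ in a residual subset of $I$.
\item[(ii)] There is a compact $L\su K$ with $\dom(L)=I$ whose vertical sections
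are connected.
\end{itemize}
\end{lemma}

\begin{proof}
By a \emph{crossing} of a non-degenerate closed interval $J$ we mean a continuum
$M\su K$ with $\dom(M)=J$.

Assume first that every crossing contains two disjoint crossings of a common
interval. Let $M_1,\dots,M_r$ be disjoint crossings of $J$. Treating them one at
a time and using (T2), we find in any subinterval of $J$ an interval $J'$ such
that each $M_i$ contains two disjoint crossings of $J'$. A maximal disjoint
family of such $J'$ has dense union in $J$. By iteration we get disjoint
families $\mathcal J_n$ of intervals, each refining the previous one and having
dense union in $I=\dom(K)$. Each $J\in\mathcal J_n$ comes with $2^n$ disjoint
crossings, two inside each crossing chosen for its predecessor. By compactness,
$|K_x|=\cc$ for every $x\in\bigcap_n\bigcup\mathcal J_n$. This gives (i).

Now assume that a crossing $M$ contains no two disjoint crossings of a common
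interval. For $J\su\dom(M)$ all crossings of $J$ inside $M$ lie in one component
$M_J$ of $M\cap(J\times\R)$. If $J'\su J$, then $M_J$ meets $M_{J'}$ by (T2), so
$M_{J'}\su M_J$. Let $I$ lie in the interior of $\dom(M)$ and put
\[
L=\bigcup_{x\in I}\ \bigcap\{M_J\colon x\in\operatorname{int}J\}.
\]
Each of these intersections is directed, so it is a nonempty continuum in
$\{x\}\times\R$. If points of $L$ converge to $(x,y)$ and
$x\in\operatorname{int}J$, then almost all of them are in $M_J$. So $L$ is
closed, and (ii) holds.
\end{proof}

In case (ii) the set $S(L)=\{x\colon|L_x|>1\}$ is $\sigma$-compact, and over
$I\setminus S(L)$ the set $L$ is a continuous function.

\begin{proof}[Proof of Theorem \ref{equiv}]
The implications (c)$\Rightarrow$(d)$\Rightarrow$(a) are clear.

(a)$\Rightarrow$(b). Let $f\in\SZ\cap\Conn$. The continuity points of $f$ form
a $G_\delta$ set of size less than $\cc$, hence a countable set. Any other point
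lies in the closures of both $\{f<c\}$ and $\{f>d\}$ for some rationals $c<d$.
By the Baire Category Theorem there are $c<d$ for which these two sets are dense
in one interval. In that interval choose $a<b$ with $f(a)<c$ and $f(b)>d$, and a
countable dense $D\su(a,b)$ on which $f>d$. Put $N=(a,b)\setminus D$.

If a continuous $k\colon N\to(c,d)$ were disjoint from $f$, then
\[
\{(a,f(a))\}\cup\{(x,f(x))\colon x\in N\ \&\ f(x)<k(x)\}
\]
would be a proper nonempty clopen subset of $f\restriction[a,b]$. So
$f\cap(N\times(c,d))$ meets every such $k$. Since $N$ is homeomorphic to $\NN$
and $(c,d)$ to $\R$, we get a partial function as in (b), and we extend it.

(b)$\Rightarrow$(c). By Theorem \ref{plotka} we may assume that $\cc>\omega_1$.
We first show the following.
\begin{quote}
$(*)$ If $f\in\R^\R$ and $N\su\R$ is homeomorphic to $\NN$, then there is an SZ
function $\psi\colon N\to\R$ such that $f+\psi$ meets every continuous function
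from $N$ to $\R$.
\end{quote}
If $f\restriction N$ is a union of fewer than $\cc$ continuous partial
functions, transfer $\varphi$ to $N$ and put $\psi=\varphi-f$. This function is
SZ because $\cc$ is regular. Otherwise list the continuous functions on $N$ as
$\langle k_\xi\colon\xi<\cc\rangle$. For each $\xi$ there are $\cc$ many points
of $f\restriction N$ outside all the functions $k_\xi-g_\zeta$, $\zeta\leq\xi$.
Choose such points $(x_\xi,f(x_\xi))$, all distinct, and put
$\psi(x_\xi)=k_\xi(x_\xi)-f(x_\xi)$. This partial function is SZ, and any SZ
extension of it satisfies $(*)$.

Let $F\su\R^\R$ and $|F|<\cc$. Take disjoint Cantor sets $C_n\su\R$, $n<\omega$,
such that every interval contains one of them. Take continuous surjections
$\pi_n\colon C_n\to2^\omega$ whose fibers are Cantor sets. Choose disjoint sets
$T_f\su2^\omega$ of size $\omega_1$ for $f\in F$, and let $T$ be their union.
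For $n<\omega$ and $t\in T_f$ pick a copy $N_{n,t}\su\pi_n^{-1}(t)$ of $\NN$,
and define $g$ on $N_{n,t}$ by applying $(*)$ to $f$.

It remains to define $g$ on the residual set
$Y=\R\setminus\bigcup\{N_{n,t}\colon n<\omega,\ t\in T\}$. Call a continuum $K$
\emph{fat} if $|K_x|=\cc$ for $\cc$ many $x\in Y$. To each pair $(f,K)$ with
$f\in F$ and $K$ fat assign $\omega_1$ such points $x$, using disjoint sets for
different pairs. Enumerate $Y$ without repetitions as
$\{r_\xi\colon\xi<\cc\}$ and choose
\[
g(r_\xi)\notin\{g_\zeta(r_\xi)\colon\zeta\leq\xi\},
\]
in such a way that $(f+g)(r_\xi)\in K_{r_\xi}$ if $r_\xi$ is assigned to
$(f,K)$. Then $g$ is a union of fewer than $\cc$ SZ functions, so $g\in\SZ$.

Let $f\in F$ and let $K$ be a wide continuum. By Lemma \ref{uncountable} it is
enough to show that $(f+g)\cap K$ is uncountable. This is clear if $K$ is fat.
If it is not, then case (ii) of Lemma \ref{dichotomy} holds. Take $n$ with
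$C_n\su I$ and put $S=S(L)\cap C_n$. The $\sigma$-compact set
$\pi_n[S]\su T\cup\pi_n[S\cap Y]$ has size less than $\cc$, so it is countable.
For each of the uncountably many $t\in T_f\setminus\pi_n[S]$ the part of $L$
over $N_{n,t}$ is a continuous function, and $f+g$ meets it.
\end{proof}

\begin{corollary}\label{values}
If $\cc^{<\cc}=\cc$, then $\Add(\SZ,\DD)\leq\cc$ and
\[
\Add(\SZ,\AC)=\Add(\SZ,\Conn)\in\{1,\cc\}.
\]
\end{corollary}

\begin{proof}
There are $\cc$ functions $f$ which vanish off a set of size less than $\cc$.
If $g\in\SZ$, then $|g^{-1}(0)|<\cc$. So for one of these $f$ the sum $f+g$
omits $0$ and takes the values $\pm1$. The rest follows from
Theorem \ref{equiv}, since $\cc$ is regular.
\end{proof}

We turn to the additive example. As in \cite{CR}, the function will avoid a
Cantor set of the kind found by Roberts \cite{Ro}. Lemma \ref{dichotomy} and
linear independence replace the assumption on meager sets.

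\begin{proof}[Proof of Theorem \ref{additive}]
Take a Cantor set $C\su\R$ and a countable dense $E\su(1,2)$, each linearly
independent over $\Q$. Let $\sigma\colon C\to[1,2]$ be a continuous
non-increasing surjection which identifies exactly the two endpoints of each gap
of $C$, and for which $E$ is the set of values at these endpoints. Put
$Z=\{(\sigma(y),y)\colon y\in C\}$. So $Z_x$ has two points if $x\in E$ and at
most one otherwise.

A \emph{copy} of $Z$ is a set $qZ+v$ with $0\neq q\in\Q$ and $v\in\R^2$. Copies
with $(q,v)\neq(q',v')$ share at most two points. Indeed, a common point gives
$c,c'\in C$ with $qc-q'c'=w$, where $w$ is the second coordinate of $v'-v$. If
$w\neq0$, independence leaves at most two choices for $c$. If $w=0$, then $c=c'$
and $q=q'$, and so $v=v'$.

Let $V_0$ be the $\Q$-linear span in $\R^2$ of the midpoints of the two-point
vertical sections of $Z$. It is a function because $E$ is independent, and it
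misses $Z$ because $C$ is independent. Let $V\supseteq V_0$ be any $\Q$-linear
subspace of size less than $\cc$ with these two properties. Call a point
$P=(x,y)$ \emph{admissible} if $x\notin\dom(V)$ and $P$ lies on no copy $qZ+v$
with $v\in V$. Then $V+\Q P$ is again a function missing $Z$. If
$x\notin\dom(V)$, then $(x,y)$ is admissible for all but fewer than $\cc$ values
of $y$.

We claim that every wide continuum $K$ meets $V$ or contains an admissible
point. This is clear if $|K_x|=\cc$ for $\cc$ many $x$. Otherwise case (ii) of
Lemma \ref{dichotomy} holds with $S(L)$ countable. Let $k$ be the part of $L$
over $I\setminus S(L)$. It is a continuous function, and a Polish space without
isolated points.

Suppose that every copy is nowhere dense in $k$. Consider the $F_\sigma$ set of
quadruples of distinct points of $k$ which lie on a common copy. Three points
lie on at most one copy, so this set is meager in $k^4$ by the Kuratowski--Ulam
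theorem. By Mycielski's theorem \cite[Theorem 19.1]{Ke}, some Cantor subset of
$k$ contains no such quadruple. This Cantor set has an admissible point.

In the remaining case some copy $qZ+v$ contains $k\restriction J$ for an open
interval $J\su I$. If $v\notin V$, then $k\restriction J$ meets each copy
$q'Z+v'$ with $v'\in V$ in at most two points, so it has an admissible point. If
$v\in V$, take $x\in J$ over which $qZ+v$ has two points. They are the two
one-sided limits of $k$ at $x$, so they belong to $L$. Their midpoint then lies
in $L$ and in $qV_0+v\su V$. The claim is proved.

By an induction of length $\cc$ we now extend $V_0$ to an additive
$f\colon\R\to\R$ which misses $Z$ and meets every wide continuum. By (T3),
$f\in\Conn$. Since $f$ is dense in the plane, there are $1<a<b<2$ with
$f(a)>\max C$ and $f(b)<\min C$. So $f$ misses the closed set
\[
Z\cup(\{a\}\times(-\infty,\max C])\cup(\{b\}\times[\min C,\infty)).
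\]
Suppose a continuous $g$ misses it too. There is a least $x\in[a,b]$ with
$g(x)\leq\max Z_x$, and $x>a$. For $a\leq t<x$ we have
$g(t)>\max Z_t\geq\max Z_x$. Hence $g(x)=\max Z_x$, a contradiction. Thus
$f\notin\AC$.
\end{proof}

\section{Two axioms and the value of $\Add(\SZ,\DD)$.}

The first axiom produces Darboux functions.
\begin{description}
\item[(K)] There is $C\su\R$ of size $\cc$ such that for every Borel
$g\colon\R\to\R$ the set $\Rep(g)=\{y\colon|C\cap g^{-1}(y)|>1\}$ has size less
than $\cc$.
\end{description}
Notice that $C$ can be moved into any open interval by a homeomorphism.

\begin{lemma}\label{lemK}
If $\cc$ is regular, then {\rm(K)} implies $\Add(\SZ,\DD)\geq\cc$.
\end{lemma}

\begin{proof}
Extend each $g_\xi$ by $0$ to a Borel function on $\R$, and let
$\R=\{r_\xi\colon\xi<\cc\}$. Let $F\su\R^\R$ have size less than $\cc$. Fix for
a moment $f\in F$, a rational open interval $I$, and $C\su I$ as in (K). For
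$\alpha<\cc$ let $Y_\alpha$ be the set of $y$ such that
\[
y-f(x)\in\{g_\xi(x)\colon\xi<\alpha\}
\]
for all but fewer than $\cc$ points $x\in C$. If $y,y'\in Y_\alpha$, then for
some $\xi,\zeta<\alpha$ the function $g_\xi-g_\zeta$ takes the value $y-y'$ more
than once on $C$. That is,
\[
Y_\alpha-Y_\alpha\su E_\alpha,\quad\mbox{where }\
E_\alpha=\bigcup_{\xi,\zeta<\alpha}\Rep(g_\xi-g_\zeta).
\]
The sets $Y_\alpha$ increase. Take $y_0$ from the first nonempty one, or $y_0=0$
if all are empty. Then
\[
Y_\alpha\su Z_\alpha,\quad\mbox{where }\
Z_\alpha=(y_0+E_\alpha)\cup\{r_\xi\colon\xi<\alpha\}.
\]
The $Z_\alpha$ form a continuous increasing chain of sets of size less than
$\cc$, which starts with $\emptyset$ and covers $\R$. Define the \emph{rank} of
a triple $(f,I,y)$ as the $\alpha$ with $y\in Z_{\alpha+1}\setminus Z_\alpha$.

If $(f,I,y)$ has rank $\alpha$, then $y\notin Y_\alpha$. So there are $\cc$ many
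$x\in I$ with $y-f(x)\neq g_\xi(x)$ for all $\xi<\alpha$. Choose such points
$x$, distinct for distinct triples, and put $g(x)=y-f(x)$. For each $\xi$ there
are fewer than $\cc$ triples of rank at most $\xi$, so $g$ is SZ. Extend it to
$g\in\SZ$. For every $f\in F$ the sum $f+g$ maps each interval onto $\R$, so it
is Darboux.
\end{proof}

The second axiom rules out connected graphs.
\begin{description}
\item[(L)] $\cc=\omega_2$, and there are a family $\mathcal G$ of $\omega_1$
continuous maps from $2^\omega$ to $2^\omega$ and, for $\alpha<\omega_2$, sets
$R_\alpha\su2^\omega$ and continuous maps $h_\alpha\colon2^\omega\to2^\omega$
such that
\begin{itemize}
\item[(L1)] the sets $R_\alpha$ increase, have size at most $\omega_1$ and cover
$2^\omega$, and $R_\alpha=\bigcup_{\beta<\alpha}R_\beta$ when
$\cf(\alpha)=\omega_1$;
\item[(L2)] if $x\in R_\alpha$, then $h_\alpha(x)\notin R_\alpha$;
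\item[(L3)] if $x\in2^\omega\setminus R_\alpha$, then $h_\alpha(x)=g(x)$ for
some $g\in\mathcal G$.
\end{itemize}
\end{description}
With constant maps $h_\alpha$ this is the pattern which excludes Darboux SZ
functions in the Sacks model \cite{BCN}. We need non-constant maps in order to
keep (K).

\begin{lemma}\label{lemL}
{\rm(L)} implies $\SZ\cap\Conn=\emptyset$.
\end{lemma}

\begin{proof}
We show that condition (b) of Theorem \ref{equiv} fails. Regard $\NN$ as a
subspace of $2^\omega$ and $2^\omega$ as a subspace of $\R$. Let
$\varphi\colon\NN\to\R$ be SZ. The set $X$ of points at which $\varphi$ agrees
with a member of $\mathcal G$ has size at most $\omega_1$. By (L1) there is
$\alpha$ of cofinality $\omega_1$ with $X\su R_\alpha$ and
$\varphi[R_\alpha\cap\NN]\cap2^\omega\su R_\alpha$. Then $\varphi$ differs from
$h_\alpha$ at every point of $\NN\cap R_\alpha$ by (L2), and at every other
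point of $\NN$ by (L3).
\end{proof}

By Lemmas \ref{lemK} and \ref{lemL} and Corollary \ref{values},
Theorem \ref{main} is reduced to the next statement.

\begin{theorem}\label{consistency}
It is relatively consistent with ZFC that $\cc=2^{\omega_1}=\omega_2$ and both
{\rm(K)} and {\rm(L)} hold.
\end{theorem}

\section{Consistency of the two axioms.}

We start with a model $V$ of GCH and use the forcing terminology of Kunen
\cite{Ku}. A condition will be a product of finite sets. It can be strengthened
by merging factors and discarding some of their elements, in the spirit of the
creature forcing of Ros{\l}anowski and Shelah \cite{RS}. The factors will be
required to be connected under small changes. This gives (K), and it still
leaves enough freedom to obtain (L3).

A \emph{place} is an element of $\Lambda=\omega_2\times2^{<\omega}$, and
\emph{column} $\beta$ is the set $\{\beta\}\times2^{<\omega}$. A \emph{pattern}
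is a function from a set of places into $2$. For a pattern $a$, let $a_{<\beta}$
be its restriction to the columns below $\beta$. For $u\in2^\omega$, let
$a[\beta,u]$ be its restriction to
$\{(\beta,u\restriction n)\colon n<\omega\}$.

Patterns $a,a'$ with the same domain are \emph{$m$-adjacent} if, for some
$\gamma$ and some $s\in2^m$, they differ only at places $(\gamma,t)$ with
$t\supseteq s$. We call $\{u\in2^\omega\colon s\su u\}$ a cone of order $m$, and
refer to it as the \emph{cone} of the pair. If $u$ is outside this cone, then
$a[\alpha,u]=a'[\alpha,u]$ for all $\alpha$. Clearly $(m+1)$-adjacent patterns
are $m$-adjacent.

A \emph{block} is a nonempty set $A$ of patterns with a common finite domain.
Its \emph{$\beta$-fibers} are the classes of the relation
$a_{<\beta}=a'_{<\beta}$. In particular, $A$ is its own $0$-fiber. We say that
$A$ is
\begin{itemize}
\item \emph{$m$-connected} if, for every $\beta$, each $\beta$-fiber of $A$ is
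a connected graph under $m$-adjacency;
\item \emph{$\beta$-rich} if it has a $\beta$-fiber on which
$a\mapsto a[\beta,u]$ is non-constant for every $u\in2^\omega$.
\end{itemize}
For blocks with disjoint domains, $A\times B$ stands for
$\{a\cup b\colon a\in A,\ b\in B\}$, and similarly for infinite products.
Singletons are $m$-connected, and so are fibers and finite products of
$m$-connected blocks.

The order $\PP$ consists of the products $p=\prod_{n<\omega}A_n$ of blocks with
pairwise disjoint domains such that
\begin{itemize}
\item[(P1)] for each $m$, all but finitely many $A_n$ are $m$-connected;
\item[(P2)] for each column $\beta$ of $p$, infinitely many $A_n$ are
$\beta$-rich.
\end{itemize}
Here $\dom(p)$ is the common domain of the elements of $p$, and the columns of
$p$ are those which meet $\dom(p)$. We put $q\leq p$ if
$\dom(q)\supseteq\dom(p)$ and $z\restriction\dom(p)\in p$ for all $z\in q$. Each
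condition is a compact metrizable space, and we consider it with a fixed
factorization.

A condition is \emph{full} if its domain is a union of columns. Every condition
has a full extension containing any given countable set of columns. To add new
columns $\beta_i$, insert for $n\geq i$ the block of all patterns on
$\{\beta_i\}\times2^n$, which is $n$-connected and $\beta_i$-rich. Then cover
the missing places by singleton blocks.

An \emph{initial block} of $p$ is a nonempty
$B\su A_0\times\dots\times A_{n-1}$. We then write $p/B=\prod_{i\geq n}A_i$.
Both $p/B$ and $B\times p/B$ are conditions, and $B\times p/B\leq p$. Taking
singletons for $B$, we see that every nonempty open subset of $p$ contains a
condition. Taking a singleton times a rich fiber of a late factor, we see that
\begin{quote}
$(\dagger)$ for each $m$ and each column $\beta$ of $p$ there are arbitrarily
long initial blocks of $p$ which are $m$-connected, are $\beta$-rich, and
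consist of one $\beta$-fiber.
\end{quote}

\begin{lemma}\label{cc}
$\PP$ has the $\omega_2$-chain condition.
\end{lemma}

\begin{proof}
Take $\omega_2$ conditions. We may assume that they are full and, by CH, that
their sets of columns form a $\Delta$-system with root $D$. Let
$\delta=\sup\{\beta+1\colon\beta\in D\}$. After discarding $\omega_1$
conditions, all their columns below $\delta$ are in $D$. By CH there are two
conditions $\prod A_n$ and $\prod A_n^*$ such that the order isomorphism of
their sets of columns induces a bijection $a\mapsto a^*$ of $A_n$ onto $A_n^*$
for every $n$. This isomorphism fixes $D$. The blocks
\[
C_n=\{a\cup b^*\colon a,b\in A_n\ \&\ a_{<\delta}=b_{<\delta}\}
\]
have disjoint domains. It suffices to show that $\prod C_n$ is a condition.

Every $\beta$-fiber of $A_n$ or of $A_n^*$ is the projection of a $\beta$-fiber
of $C_n$. This gives (P2). Now let $A_n$ be $m$-connected. For $\beta\geq\delta$
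a $\beta$-fiber of $C_n$ is, apart from its constant part below $\delta$, a
product of a fiber of $A_n$ and a fiber of $A_n^*$. So it is connected. Let
$\beta<\delta$. Each $a\cup b^*$ is joined to $a\cup a^*$ inside its
$\delta$-fiber. If $a,b\in A_n$ are $m$-adjacent, then $a\cup a^*$ and
$b\cup b^*$ are $m$-adjacent or lie in one $\delta$-fiber. So the $\beta$-fibers
of $C_n$ are connected in this case too, and (P1) holds.
\end{proof}

\begin{lemma}\label{reading}
Suppose $p$ forces that $\dot\tau$ is an $\omega$-sequence of ordinals. Then
there is $q=\prod B_n\leq p$ such that $\{t\}\times\prod_{i>n}B_i$ decides
$\dot\tau(n)$ for all $n$ and all $t\in B_0\times\dots\times B_n$.
\end{lemma}

\begin{proof}
We may assume that $\dom(p)\neq\emptyset$. Put $p_0=p$. Given $p_n$, use
$(\dagger)$ to choose an $n$-connected and $\beta_n$-rich initial block $B_n$ of
$p_n$, and let $r=p_n/B_n$. For $t\in B_0\times\dots\times B_n$, every extension
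of $\{t\}\times r$ has the form $\{t\}\times r'$ with $r'\leq r$. Going through
the finitely many $t$, we find $p_{n+1}\leq r$ such that each
$\{t\}\times p_{n+1}$ decides $\dot\tau(n)$.

By bookkeeping we arrange that each column of each $p_k$ equals $\beta_n$ for
infinitely many $n$, and that each place in each $\dom(p_k)$ is in the domain of
some $B_n$. Then $q=\prod B_n$ is a condition. Since conditions are closed sets,
$q\leq B_0\times\dots\times B_n\times p_{n+1}\leq p$ for all $n$.
\end{proof}

Let $G$ be $\PP$-generic over $V$. For each $n$, the finitely many conditions in
Lemma \ref{reading} are predense below $q$. So $\omega_1$ is preserved, and every
element of $\omega^\omega$ in $V[G]$ is dominated by one from $V$. By
Lemma \ref{cc} all cardinals are preserved. As $|\PP|=\omega_2$, counting names
gives $2^{\omega_1}=\omega_2$ in $V[G]$.

The filter $G$ determines a pattern $e\colon\Lambda\to2$ with
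$e\restriction\dom(p)\in p$ for all $p\in G$. (Closed sets and continuous maps
from $V$ are reinterpreted in $V[G]$ as usual.) A continuous
$\Phi\colon2^\Lambda\to2^\omega$ depends on countably many places. When we
evaluate it on a condition, we assume that the domain of the condition contains
these places. Continuous maps into $2^\omega$ extend from closed subsets of a
Cantor space to the whole space. So, by Lemma \ref{reading}, every
$x\in2^\omega$ in $V[G]$ equals $\Phi(e)$ for some such $\Phi\in V$. Define
\begin{gather*}
R_\alpha=\{\Phi(e)\colon\Phi\in V\mbox{ depends only on columns below }
\alpha\},\\
h_\alpha(u)(n)=e(\alpha,u\restriction n),
\end{gather*}
and let $\mathcal G$ be the family of all continuous maps from $2^\omega$ to
$2^\omega$ coded in $V$. Then (L1) holds, and so $\cc\leq\omega_2$.

We will use two observations. The first holds because nonempty open subsets of
$p$ contain conditions, and the second holds by compactness.
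\begin{itemize}
\item[(A)] If $p$ forces $\Phi(e)=\Psi(e)$, then $\Phi=\Psi$ on $p$.
\item[(B)] If $\Phi(z)$ depends only on $z_{<\alpha}$ for $z\in p$, then $p$
forces $\Phi(e)\in R_\alpha$.
\end{itemize}

\begin{lemma}\label{L2K}
In $V[G]$ we have {\rm(L2)}, $\cc=\omega_2$ and {\rm(K)}.
\end{lemma}

\begin{proof}
Suppose that a full $p$ containing column $\alpha$ forces
$h_\alpha(\Phi(e))=\Psi(e)$, where $\Phi$ and $\Psi$ depend only on columns
below $\alpha$. Let $z\in p$ vary over a fiber witnessing that some factor is
$\alpha$-rich, keeping it fixed in all other factors. Then $u=\Phi(z)$ and
$\Psi(z)$ are constant while $z[\alpha,u]$ is not. This contradicts (A) and
proves (L2).

Let $e_\gamma\in2^\omega$ be column $\gamma$ of $e$, read through a fixed
enumeration of $2^{<\omega}$ from $V$. Then $e_\gamma\in R_{\gamma+1}$, and
$e_\gamma\notin R_\gamma$ by (L2). So the $e_\gamma$ are distinct and
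$\cc=\omega_2$. Since $\R$ and $2^\omega$ are Borel isomorphic, it suffices to
verify (K) for $C=\{e_\gamma\colon\gamma<\omega_2\}$ and Borel maps
$g\colon2^\omega\to2^\omega$.

Using a universal set for a high enough Borel class, write $g(x)=U(c,x)$, where
$c\in2^\omega$ and $U$ is a Borel map coded in $V$. The graph of $U$ is the
projection of a closed subset of $(2^\omega)^3\times\omega^\omega$ coded in $V$.
As $V\cap\omega^\omega$ is dominating, each point of this graph lies in a
compact subset of the graph coded in $V$. Thus for every $x$ there is a
continuous $\Theta\in V$ with $g(x)=\Theta(c,x)$.

Take $\alpha$ with $c\in R_\alpha$. We show that $\Rep(g)\su R_\alpha$. Let
$y=g(e_\gamma)=g(e_{\gamma'})$ with $\gamma<\gamma'$. Then $y=\Phi(e)=\Psi(e)$,
where $\Phi\in V$ depends only on the columns in $\alpha\cup\{\gamma\}$ and
$\Psi\in V$ only on those in $\alpha\cup\{\gamma'\}$. Take $p\in G$ which forces
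this equality and has only $0$-connected factors. By (A), $\Phi=\Psi$ on $p$.

Suppose $z,z'\in p$ agree below $\alpha$ and differ in finitely many factors.
They are joined by a path in $p$ each step of which changes just one column, and
that column is not below $\alpha$. Such a step preserves $\Phi$ or $\Psi$, and
so it preserves both. Thus $\Phi(z)=\Phi(z')$. By continuity this holds for all
$z,z'\in p$ which agree below $\alpha$. By (B), $y\in R_\alpha$.
\end{proof}

It remains to prove (L3), which is the main part of the argument. Fix $\alpha$.
Given $\Phi$, we want to thin out a condition until the value $u=\Phi(z)$
determines $z[\alpha,u]$. The difficulty is to keep the factors connected and
rich.

Let $\HH$ be a finite set of continuous maps from a condition $p$ into
$2^\omega$. For an initial block $B$ and $b\in B$ define $\Phi_b$ on $p/B$ by
$\Phi_b(z)=\Phi(b\cup z)$, and put
$\HH_B=\{\Phi_b\colon\Phi\in\HH,\ b\in B\}$. We say that $B$ is \emph{safe} for
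$\HH$ if
\[
u\in\rng\Phi_b\cap\rng\Psi_{b'}\quad\mbox{implies}\quad
b[\alpha,u]=b'[\alpha,u]
\]
for all $b,b'\in B$ and $\Phi,\Psi\in\HH$. Singletons are safe, and so are
nonempty subsets of safe blocks. If $B$ is safe for $\HH$ and an initial block
$B'$ of $p/B$ is safe for $\HH_B$, then $B\times B'$ is safe for $\HH$.

The set $\HH$ is \emph{separated} if its distinct members have disjoint ranges.
For any $\HH$ there is an initial block $\{c\}$ with $\HH_{\{c\}}$ separated. To
find it, go through the pairs of maps. Whenever two of them differ somewhere on
the current basic open set, shrink that set so that their ranges become
disjoint. Hence, by appending one pattern to all elements of an initial block
$B$, we can always make $\HH_B$ separated.

A map $\Phi$ is \emph{$\beta$-free} if every nonempty open subset of $p$
contains $z,z'$ with $z_{<\beta}=z'_{<\beta}$ and $\Phi(z)\neq\Phi(z')$. This
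property passes to the maps $\Phi_b$ and to smaller $\beta$.

In the next two lemmas $m<\omega$, $\beta$ is a column of $p$, and all members
of $\HH$ are $\beta$-free. An initial block is \emph{good} for $\HH$ if it is
safe for $\HH$, is $m$-connected, and consists of one $\beta$-fiber. Goodness is
preserved by products in the same sense as safety.

\begin{lemma}\label{move}
There are a good block $B$ and $b^0,b^1\in B$ which differ in column $\beta$ and
satisfy $\rng\Phi_{b^0}\cap\rng\Psi_{b^1}=\emptyset$ for all $\Phi,\Psi\in\HH$.
\end{lemma}

\begin{proof}
A \emph{$k$-step} is an initial block $\{c,c'\}$ whose elements are $k$-adjacent
and agree below $\beta$. It \emph{moves} $\Phi$ if $\Phi_c$ and $\Phi_{c'}$ have
disjoint ranges.

For every $k$, each $\beta$-free map $\Phi$ is moved by some $k$-step. Indeed,
fix values in the finitely many factors which are not $k$-connected. In the
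resulting open set take $z,z'$ which agree below $\beta$ and have
$\Phi(z)\neq\Phi(z')$. By continuity we may assume that they differ in finitely
many factors. They are then joined by a path of $k$-adjacent points which agree
below $\beta$. Two consecutive points have different images, and long enough
initial parts of these points form the required step.

Say that $\Phi$ \emph{rests} on an initial block $B$ if $\Phi_b$ is the same map
for all $b\in B$. Assume for now that $\HH$ is separated.

\medskip\noindent
\emph{Claim.} Let $B$ be any initial block such that $\HH_B$ is separated and
some member of $\HH$ rests on $B$. Then there are $b\in B$ and an $m$-step of
$p/B$ which is safe for $\HH_{\{b\}}$ and moves $\Phi_b$ for some $\Phi$ resting
on $B$.
\medskip

We use induction on the number of resting maps. Take $k\geq m$ so large that no
cone of order $k$ meets the ranges of two different members of $\HH_B$. Take a
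$k$-step $\{c,c'\}$ of $p/B$ which moves $\Phi_b$ for some resting $\Phi$. After
appending a pattern, we may assume that $\HH_{B'}$ is separated, where
$B'=B\times\{c,c'\}$.

Suppose the step moves $\Phi_b$ for all resting $\Phi$. Its cone meets the range
of at most one member of $\HH_B$. Since $\HH$ is separated, that member comes
from only one $\Psi\in\HH$. If $\Psi$ does not rest, choose $b$ for which
$\Psi_b$ is a different member. Otherwise, or if the cone meets no range, choose
any $b$. Now each member of the separated set $\HH_{\{b\}}$ is moved by the step
or has its range outside the cone. So the step is safe for $\HH_{\{b\}}$.

In the opposite case some map rests on $B'$. The maps resting on $B'$ form a
proper subset of those resting on $B$. The inductive hypothesis gives an element
of $B'$, say $b\cup c$, and a step $\{d,d'\}$ of $p/B'$. Then $b$ and
$\{c\cup d,\,c\cup d'\}$ are as required. This proves the Claim.

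\medskip
Among the good blocks $B$ with $\HH_B$ separated, take one with the fewest
resting maps. We show that no map rests on it. Otherwise take $b$ and $\{c,c'\}$
from the Claim and put
\[
B^+=(B\times\{c\})\cup\{b\cup c'\}.
\]
This block is one $\beta$-fiber. It is $m$-connected, since any fiber containing
$b\cup c'$ and another element also contains $b\cup c$. To check safety, let
$b'\in B$ and $u\in\rng\Psi_{b'\cup c}\cap\rng\Phi_{b\cup c'}$. The safety of
$B$ gives $b'[\alpha,u]=b[\alpha,u]$. Since $\HH_B$ is separated,
$\Psi_{b'}=\Phi_b$, and the safety of the step gives
$c[\alpha,u]=c'[\alpha,u]$. So $B^+$ is good. After we append a pattern to make
$\HH_{B^+}$ separated, fewer maps rest on $B^+$ than on $B$. This is a
contradiction.

Since we may begin with a singleton, it follows that for any $\HH$, separated or
not, there is a good $B$ such that $\HH_B$ is separated and no member of $\HH$
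rests on $B$.

To finish, add to $\HH$ a map which codes the part of $z$ in column $\beta$. It
is $\beta$-free by (P2). Beginning with a singleton, we may assume that
$\HH=\{\Phi^1,\dots,\Phi^r\}$ is separated. Apply the last paragraph $r$ times,
choosing $B_i$ for the set $\HH_{B_1\times\dots\times B_{i-1}}$. The block
$B=B_1\times\dots\times B_r$ is good. We choose $b^0$ and $b^1$ one factor at a
time. Before the $i$-th choice, the two maps obtained from $\Phi^i$ are equal or
have disjoint ranges. If they are equal, then this map does not rest on $B_i$,
and the $i$-th choice can make the ranges disjoint. In the end
$\rng\Phi^i_{b^0}\cap\rng\Phi^j_{b^1}=\emptyset$ for $i=j$, and also for
$i\neq j$ because $\HH$ is separated. The added map shows that $b^0$ and $b^1$
differ in column $\beta$.
\end{proof}

\begin{lemma}\label{rich}
There is a good block which is $\beta$-rich.
\end{lemma}

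\begin{proof}
Take $B,b^0,b^1$ from Lemma \ref{move}. The compact sets
$K_i=\bigcup_{\Phi\in\HH}\rng\Phi_{b^i}$, $i=0,1$, are disjoint. Take $k\geq m$
such that no cone of order $k$ meets both. By $(\dagger)$ there is an initial
block $A$ of $p/B$ which is $k$-connected, is $\beta$-rich, and consists of one
$\beta$-fiber.

Join two elements of $B\times A$ by an edge if they are $m$-adjacent and form a
safe block. If $b,b'\in B$ are $m$-adjacent and $a\in A$, then $b\cup a$ and
$b'\cup a$ are joined. If $a,a'\in A$ are $k$-adjacent, their cone misses some
$K_i$, and then $b^i\cup a$ and $b^i\cup a'$ are joined. So this graph is
connected. Let $w_0,\dots,w_n$ be a walk along its edges which visits every
vertex.

Only consecutive terms of the walk are known to form safe pairs. We now use
further factors to keep all other pairs apart. For $j=0,\dots,n$ in turn, apply
Lemma \ref{move} to the set
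$\HH_{B\times A\times C_0\times\dots\times C_{j-1}}$ to get a good block $C_j$
and $c^0_j,c^1_j\in C_j$. Put
\[
E_j=\{w_j\cup c^1_0\cup\dots\cup c^1_{j-1}\}\times C_j\times
\{c^0_{j+1}\cup\dots\cup c^0_n\},\qquad E=\bigcup_{j\leq n}E_j.
\]
The initial block $E$ is one $\beta$-fiber. It projects onto $A$, so it is
$\beta$-rich.

Let $v\in E_j$ and $v'\in E_l$ with $j\leq l$. If $l\geq j+2$, then $v$ contains
$c^0_{j+1}$ and $v'$ contains $c^1_{j+1}$. In this case $v$ and $v'$ differ in
column $\beta$, and $\rng\Phi_v\cap\rng\Psi_{v'}=\emptyset$ for all
$\Phi,\Psi\in\HH$. If $l\leq j+1$, then $v$ and $v'$ lie in the safe block
$\{w_j,w_l\}\times C_0\times\dots\times C_n$. Hence $E$ is safe.

It remains to see that every $\gamma$-fiber of $E$ is connected. Each $E_j$ is
$m$-connected. For $j<n$ let $s_j$ be the element of $E_j$ containing $c^1_j$,
and let $s'_j$ be the element of $E_{j+1}$ containing $c^0_{j+1}$. They differ
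only where $w_j$ and $w_{j+1}$ do, so they are $m$-adjacent. This settles the
case $\gamma\leq\beta$, where $E$ is the only fiber.

Let $\gamma>\beta$, and suppose that $v\in E_j$ and $v'\in E_l$, $j<l$, agree
below $\gamma$. Then $l=j+1$. In each factor, both $s_j$ and $s'_j$ coincide
with $v$ or with $v'$. So all four patterns lie in one $\gamma$-fiber. Inside
this fiber we can pass from $v$ to $s_j$, then to $s'_j$, and then to $v'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{consistency}]
Only (L3) is left to be checked in $V[G]$. Suppose that $p$ forces
$\Phi(e)\notin R_\alpha$. We may assume that $p$ is full and contains column
$\alpha$. By (B), the map $\Phi$ is $\alpha$-free on $p$.

Let $\langle\beta_n\colon n<\omega\rangle$ list each column of $p$ infinitely
often. Choose by induction initial blocks $B_n$ of
$p/(B_0\times\dots\times B_{n-1})$ which are $n$-connected, $\beta_n$-rich, and
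safe for $\{\Phi\}_{B_0\times\dots\times B_{n-1}}$. If $\beta_n\leq\alpha$, use
Lemma \ref{rich}. If $\beta_n>\alpha$, use $(\dagger)$; the resulting block is
safe because all its elements agree in column $\alpha$.

Then $q=\prod B_n$ is a condition below $p$ with the same domain. If $z,z'\in q$
and $\Phi(z)=\Phi(z')=u$, then the safety of all the $B_n$ gives
$z[\alpha,u]=z'[\alpha,u]$. Thus the compact set
\[
\bigl\{\bigl(\Phi(z),\ \langle z(\alpha,\Phi(z)\restriction n)\colon
n<\omega\rangle\bigr)\colon z\in q\bigr\}
\]
is a function, hence a continuous one. Extend it in $V$ to a continuous
$g\colon2^\omega\to2^\omega$. Then $q$ forces $h_\alpha(\Phi(e))=g(\Phi(e))$. By
density, (L3) holds.
\end{proof}

We finish with a remark on the assumption in Theorem \ref{equiv}. For $F=\{0\}$
the proof of (b)$\Rightarrow$(c) needs only that unions of $\omega_1$ SZ
functions are SZ. So (a), (b) and (d) are equivalent whenever
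$\cf(\cc)>\omega_1$. We do not know whether they are equivalent when $\cc$ is
singular of cofinality $\omega_1$.

\end{document}
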